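# A short proof of Palumbo's representation theorem for dominating reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palumbo proved that every dominating real in the extension by a nondecreasing Hechler real $d$ eventually dominates $z_0\circ d\circ z_1$ for some nondecreasing unbounded ground-model functions $z_0,z_1$. We give a one-page proof. It works with conditions having one fixed stem and needs no combinatorial analysis of stems. With a small change it also applies to eventually different reals and to all three standard versions of Hechler forcing.

## 1. Introduction

Write $x\le^* y$ if $x(n)\le y(n)$ for almost all (that is, all but finitely many) $n$. A real $y\in\omega^\omega$ in a generic extension of $V$ is *dominating* if $g\le^* y$ for every $g\in V\cap\omega^\omega$. Let $\omega^{\nearrow\omega}$ be the set of nondecreasing unbounded functions in $\omega^\omega$.

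Conditions in Hechler forcing $\mathbb D$ [3] are pairs $(s,f)$ consisting of a *stem* $s\in\omega^{<\omega}$ and a *commitment* $f\in\omega^\omega$. The order is
$$(t,g)\le(s,f)\iff s\subseteq t,\quad f\le g\text{ pointwise},\quad\text{and } f(k)\le t(k)\text{ for }|s|\le k<|t|.$$
The forcing $\mathbb D_{\rm nd}$ of Baumgartner and Dordal [1] consists of the conditions with nondecreasing stem. The generic real is the union of the stems in the generic filter.

The following is the main theorem of [4].

**Theorem 1** (Palumbo [4, Theorem 3]). *Let $d$ be a $\mathbb D_{\rm nd}$-generic real over $V$, and let $y\in V[d]\cap\omega^\omega$ be dominating. Then there are $z_0,z_1\in V\cap\omega^{\nearrow\omega}$ such that $z_0\circ d\circ z_1\le^* y$.*

Palumbo used it to distinguish Hechler forcing from tree Hechler forcing, to refute a conjecture of Brendle and Löwe [2], and to answer a question of Laflamme.

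**The previous proof.** The only earlier proof I know is Palumbo's [4, Lemma 10]. It assigns to each stem $t$ a threshold $\phi(t)\le\infty$ beyond which conditions with stem $t$ can force $\dot y(n)$ to be arbitrarily large. It then has three stages.

1. A set of bad stems, motivated by the rank analysis of [1], is shown to be avoidable on a dense set of conditions.
2. A recursive construction of finite sets of stems bounds $\phi(t)$ in terms of $|t|$ below a stronger condition.
3. A second recursive construction of finite sets of stems, followed by a diagonalization, combines the commitments attached to different stems.

**What is new.** Our proof eliminates the bad set, the length bound and both recursive constructions. Instead of asking what can be forced with a given stem, we ask what can be forced with a given stem *and a given finite initial segment of the commitment*. There are still only countably many such pairs, so one ground-model function $g$ diagonalizes against all of them. Any condition forcing $\dot y\ge g$ from some specified point on is then already good enough, and its stem never has to be extended.

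We retain two ideas from [4]. One is to separate the coordinates at which arbitrarily large values can be forced from the others. The other is to use the monotonicity of $d$ to absorb the finitely many values at which a commitment exceeds a fixed bound. No result of [4] is used.

Sections 2 and 3 contain the whole proof. Section 4 records some by-products.

## 2. Three elementary facts

**(A)** *Countably many functions $f_i\in\omega^\omega$ have a common $\le^*$-upper bound.* Take $k\mapsto\max_{i\le k}f_i(k)$.

**(B)** *For every $H\in\omega^\omega$ there is $z\in\omega^{\nearrow\omega}$ with $H(z(m))\le m$ for almost all $m$.* Let $z(m)$ be the largest $i\le m$ with $H(i)\le m$, or $0$ if there is none.

**(C)** *Let $G$ be a $\mathbb D_{\rm nd}$-generic filter with generic real $d$. A condition $(s,f)$ belongs to $G$ if and only if $s\subseteq d$ and $f(k)\le d(k)$ for all $k\ge|s|$.*

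The forward direction of (C) follows from the definition of the order. Conversely, such an $(s,f)$ is compatible with every $(t,g)\in G$, since $(d{\restriction}\max(|s|,|t|),\max(f,g))$ extends both. Hence it lies in $G$ by genericity.

The real $d$ is nondecreasing. It is dominating by (C) and density, since $(s,\max(f,g))\le(s,f)$ for every $g\in V\cap\omega^\omega$.

## 3. Proof of Theorem 1

Let $G$ be the generic filter, and let $\dot y$ be a name for $y$ that is forced to belong to $\omega^\omega$.

**Step 1: choosing $z_1$.** In $V$, for each stem $s$ and each $\sigma\in\omega^{<\omega}$, put
$$v_{s,\sigma}(n)=\sup\{\,j : (s,f)\Vdash\dot y(n)\ge j\text{ for some }f\supseteq\sigma\,\}\in\omega\cup\{\infty\}.$$
There are countably many of these functions. Apply (A) to the functions $v_{s,\sigma}+1$, with infinite values replaced by $0$. This gives $g\in V\cap\omega^\omega$ such that, for each pair $(s,\sigma)$ and almost all $n$,
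$$v_{s,\sigma}(n)\ge g(n)\ \Longrightarrow\ v_{s,\sigma}(n)=\infty. \tag{1}$$

Since $y$ is dominating, there are $N\in\omega$ and $(s,f)\in G$ such that $(s,f)\Vdash\dot y(n)\ge g(n)$ for all $n\ge N$. Fix them and continue to work in $V$.

For every $l$, the commitment $f$ itself witnesses that $v_{s,f\restriction l}(n)\ge g(n)$ for $n\ge N$. So by (1) there is $H(l)\in\omega$ such that $v_{s,f\restriction l}(n)=\infty$ for all $n\ge H(l)$. By (B), choose $z_1\in\omega^{\nearrow\omega}$ and $n_0$ with $H(z_1(n))\le n$ for all $n\ge n_0$. For these $n$ we have $v_{s,f\restriction z_1(n)}(n)=\infty$. We can therefore choose commitments $f_{n,j}$, for $n\ge n_0$ and $j\in\omega$, such that
$$f_{n,j}\supseteq f{\restriction}z_1(n)\qquad\text{and}\qquad(s,f_{n,j})\Vdash\dot y(n)>j. \tag{2}$$

**Step 2: choosing $z_0$.** Still in $V$, use (A) to find $h$ with $f_{n,j}\le^*h$ for all $n\ge n_0$ and all $j$. Each $f_{n,j}$ exceeds $h$ in only finitely many places. Hence there is a nondecreasing $C\in\omega^\omega$ such that
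$$f_{n,j}(k)\le\max\{h(k),C(j)\}\qquad\text{whenever } n_0\le n\le j\text{ and }k\in\omega. \tag{3}$$
By (B), choose $z_0\in\omega^{\nearrow\omega}$ with $C(z_0(m))\le m$ for almost all $m$.

**Step 3: verification.** Work in $V[G]$. Given $n$, put $l=z_1(n)$ and $j=y(n)$. Since $y$ and $d$ are dominating and $z_1$ tends to infinity, all sufficiently large $n$ satisfy
$$n_0\le n\le j,\qquad h(k)\le d(k)\text{ for all }k\ge l,\qquad C(z_0(d(l)))\le d(l).$$
Fix such an $n$.

The condition $(s,f_{n,j})$ forces $\dot y(n)>j$, so it is not in $G$. By (C), there is $k\ge|s|$ with $d(k)<f_{n,j}(k)$. On the other hand $f(k)\le d(k)$, because $(s,f)\in G$. Thus $f_{n,j}(k)\ne f(k)$, and (2) gives $k\ge l$.

It follows that $h(k)\le d(k)<f_{n,j}(k)$, so (3) gives $f_{n,j}(k)\le C(j)$. Therefore
$$C(z_0(d(l)))\le d(l)\le d(k)<f_{n,j}(k)\le C(j).$$
As $C$ is nondecreasing, $z_0(d(l))<j$. That is, $z_0(d(z_1(n)))<y(n)$. $\qquad\blacksquare$

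## 4. By-products

A real $y$ is *eventually different* if, for each $g\in V\cap\omega^\omega$, we have $y(n)\ne g(n)$ for almost all $n$. Every dominating real is eventually different. Brendle and Löwe [2] proved the converse in the tree Hechler extension, and Palumbo proved it in the Hechler extension [4, Corollary 15]. Palumbo also stated a tree version of Theorem 1 and indicated how to modify his proof to obtain it [4, Section 5].

Our argument uses so little about the forcing that it gives all these results at once.

**Theorem 2.** *Let $\mathbb P\in V$ be a forcing preorder on $S\times\omega^\omega$, where $S$ is countable in $V$, and let $G$ be $\mathbb P$-generic over $V$. Suppose $e\in V[G]$ is a nondecreasing dominating real with the following property:*

$(*)$ *if $(s,f)\in G$, $f'\in V\cap\omega^\omega$, and $f'\le\max(f,e)$ pointwise, then $(s,f')\in G$.*

*Then for every eventually different $y\in V[G]$ there are $z_0,z_1\in V\cap\omega^{\nearrow\omega}$ with $z_0\circ e\circ z_1\le^*y$. In particular, $y$ is dominating.*

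*Proof.* First note that $z_0\circ e\circ z_1$ is dominating for all $z_0,z_1\in V\cap\omega^{\nearrow\omega}$. Indeed, given $g\in V\cap\omega^\omega$, the real $e$ eventually dominates the ground-model function
$$l\mapsto\min\{m: z_0(m)\ge g(n)\text{ for all $n$ with }z_1(n)\le l\}.$$

Fix a name $\dot y$ for $y$ as before. In $V$, put
$$B_{s,\sigma}=\{(n,j):\text{there is no $f\supseteq\sigma$ with }(s,f)\Vdash\dot y(n)\ne j\}.$$
There is $g\in V\cap\omega^\omega$ whose graph has infinite intersection with each $B_{s,\sigma}$ that has infinite domain. To construct it, list these sets with infinite repetition, pick a point from each in turn with strictly increasing first coordinates, and extend to a total function.

Choose $N$ and $(s,f)\in G$ forcing $\dot y(n)\ne g(n)$ for all $n\ge N$. For every $l$, the graph of $g$ has finite intersection with $B_{s,f\restriction l}$, so this set has finite domain. As in Step 1, (B) yields in $V$ a function $z_1$, a number $n_0$, and commitments $f_{n,j}$ for $n\ge n_0$ and $j\in\omega$, with
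$$f_{n,j}\supseteq f{\restriction}z_1(n)\qquad\text{and}\qquad(s,f_{n,j})\Vdash\dot y(n)\ne j.$$
As in Step 2, choose in $V$ a function $h$ and a nondecreasing $C$ such that
$$f_{n,j}(k)\le\max\{h(k),C(\max(n,j))\}\qquad\text{for all }n\ge n_0\text{ and all }j,k.$$
Let $z_0$ be given by (B) applied to $C$.

Let $n$ be large, and put $l=z_1(n)$ and $j=y(n)$. Then $(s,f_{n,j})\notin G$, so by $(*)$ some $k$ satisfies $f_{n,j}(k)>\max(f(k),e(k))$. Hence $k\ge l$, and so $h(k)\le e(k)$. This gives
$$C(z_0(e(l)))\le e(l)\le e(k)<f_{n,j}(k)\le C(\max(n,j)).$$
Thus $z_0(e(z_1(n)))<\max(n,y(n))$. The left side is at least $n$ for large $n$, by the first paragraph, so it is less than $y(n)$. $\qquad\blacksquare$

The hypotheses of Theorem 2 hold for all three Hechler forcings. In each case, the proof of (C) shows that a condition is in $G$ exactly when the generic real $d$ obeys it.

**Nondecreasing Hechler forcing.** Take $e=d$.

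**Hechler forcing.** Take $e(l)=\min_{k\ge l}d(k)$. This real is nondecreasing and eventually dominates every nondecreasing ground-model function. It satisfies $(*)$ because $e\le d$.

**Tree Hechler forcing.** Conditions are trees $T\subseteq\omega^{<\omega}$ with a stem, in which every node extending the stem has cofinitely many immediate successors. They are ordered by inclusion.

Fix in $V$ a bijective enumeration $\omega^{<\omega}=\{t_i:i\in\omega\}$. Let $(s,f)$ stand for the tree with stem $s$ in which each node $t_i\supseteq s$ has exactly the immediate successors $t_i{}^\frown m$ with $m\ge f(i)$. These trees are dense. Take
$$e(l)=\min\{d(k): d{\restriction}k=t_i\text{ for some }i\ge l\}.$$
This real is nondecreasing. It satisfies $(*)$ because $e(i)\le d(k)$ whenever $d{\restriction}k=t_i$. If $g\in V$ is nondecreasing, then by density $d(k)\ge g(i)$ whenever $d{\restriction}k=t_i$ and $i$ is large. Hence $g\le^*e$, and $e$ is dominating.

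Palumbo states the tree version for strictly increasing $d$, using the real defined by $d^\downarrow(m)=d(a+1)$ for $d(a-1)\le m<d(a)$. To recover that form, let $H(m)$ exceed the indices of the finitely many strictly increasing sequences with all entries at most $m$, and take $z$ from (B). If $l$ is large and $d{\restriction}k=t_i$ with $i\ge l$, then $d(k-1)>z(l)$, and so $d(k)\ge d^\downarrow(z(l))$. Thus $d^\downarrow\circ z\le^*e$, and the conclusion of Theorem 2 holds with $d^\downarrow$ in place of $e$.
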